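\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ud}{\mathrm d}

\title{\textbf{Rearranged Stochastic Heat Equation:\\ Short Proofs of Ergodicity and Metastability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delarue and Hammersley proved that the drifted rearranged stochastic heat equation, a diffusion on the probability measures over the real line, converges to equilibrium exponentially fast in total variation. This article gives a short proof of their theorem and removes one of its hypotheses. Every initial condition is steered, in unit time, onto one and the same undrifted solution. A single differential inequality bounds the cost of doing so, and Jensen's inequality then gives the overlap required by Harris' theorem. Their estimate of the time spent in a potential well also receives a short proof, with a better upper bound.
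\end{abstract}

\section*{Introduction}

The rearranged stochastic heat equation was constructed by Delarue and Hammersley in \cite{DH25}. It is a heat equation on the circle $\mathbb S$, forced by a coloured noise $W$ and reflected so as to stay in the cone $U$ of symmetric non-increasing functions. This cone is isometric to the Wasserstein space $\cP_2(\mathbb R)$. In \cite{DH24}, the same authors study the drifted equation
\[
\ud X_t=F(X_t)\,\ud t+\Delta X_t\,\ud t+\ud W_t+\ud\eta_t ,
\]
where $\eta$ is the reflection and $F$ need not be continuous. Their main result, \cite[Theorem 3.5]{DH24}, is exponential ergodicity in total variation.

\medskip
\noindent\textit{The original argument.}
A Lyapunov function is easy to find. The difficulty is to show that transition probabilities started from a ball overlap uniformly. In \cite{DH24}, this is done through an auxiliary equation with a large linear damping, to which the Bismut--Elworthy--Li smoothing theorem of \cite{DH25} is adapted. Two entropy estimates follow, and then the damping, the time horizon and the length of a final time window are balanced against one another. One of the entropy estimates requires $F$ to have bounded oscillation at bounded distance. We know of no other proof. Later work on the model, such as \cite{DLP}, goes in different directions.

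\medskip
\noindent\textit{Couplings by change of measure.}
Our tool is the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}. Paying for the coupling with the dissipation of an SPDE is an idea of Wang \cite{W07}, and a drift that blows up at the coupling time is used in \cite{W11}. The closest work is that of Ouyang \cite{Ou} on multivalued monotone equations. It assumes that the constraint set has an interior point, which $U$ does not. See \cite{Zh} for the Nualart--Pardoux equation and \cite{BLZ,LWZ} for recent asymptotic couplings of reflected equations. Goldys and Maslowski \cite{GM} treat measurable drifts in unconstrained equations by bounding Girsanov densities from below, with an Ornstein--Uhlenbeck reference process. Our last step is in that spirit, and is a variant of the Bretagnolle--Huber argument.

\medskip
\noindent\textit{Contributions of the paper.}
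Let $X$ be the undrifted solution started from $0$. Start $Y$ from $u\in U$, with the same noise and with the drift $h_t=(X_t-Y_t)/(1-t)$. Monotonicity of the reflection gives
\[
\|h_t\|^2+2\int_0^t\|\nabla h_s\|^2\,\ud s\le\|u\|^2,\qquad t<1 .
\]
Thus $Y_1=X_1$, and $h$ is a Cameron--Martin shift. One change of measure replaces $h$ by $F(Y)$. All the transition probabilities at time $1$ are thereby written as reweightings of the single random variable $X_1$, and Jensen's inequality shows that they overlap. This proves Theorem \ref{thm:main}. No smoothing theorem is used and no parameters have to be balanced. Since $F$ is never compared at two points, the oscillation hypothesis disappears.

We also reprove the metastability estimate \cite[Theorem 4.3]{DH24}. Its upper bound, the longest proof in that paper, reduces to a few lines because the reflection does not act on the spatial mean.

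No lemma of \cite{DH24} is used. Beyond standard stochastic calculus, we rely on the solvability of the undrifted equation and on Harris' theorem, as \cite{DH24} does.

\medskip
\noindent\textit{Organisation.}
Section \ref{sec:prelim} contains the definitions and the energy estimates, and Section \ref{sec:exist} constructs the semigroup. Ergodicity is proved in Section \ref{sec:conv}. Section \ref{sec:SGD} treats exit times and is not needed for ergodicity. The appendix concerns the undrifted equation only.

\section{Preliminary Material}\label{sec:prelim}

\subsection{Some Notation}

Let $H$ be the space of even functions in $L^2(\mathbb S)$, where $\mathbb S=\mathbb R/\mathbb Z$, with norm $\|\cdot\|$ and basis $e_0=1$, $e_m=\sqrt2\cos(2\pi m\,\cdot)$. Put $\bar u=\langle u,e_0\rangle$. The Sobolev spaces of even functions are written $H^s$, with $\|u\|_{H^1}^2=\|u\|^2+\|\nabla u\|^2$. The elements of $H$ that are non-increasing on $(0,1/2)$ form a closed convex cone $U$, denoted by $U^2(\mathbb S)$ in \cite{DH24}. The heat semigroup $S_\delta=e^{\delta\Delta}$ maps $U$ into itself, by the maximum principle for the derivative (see also \cite[Lemmas 5 and 6]{DH25}).

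The noise is $W=\sum_{m\ge0}\lambda_m\beta^me_m$, with independent Brownian motions $\beta^m$. The $\lambda_m$ are positive and, for large $m$, lie between two positive multiples of $m^{-\lambda}$, where $\lambda\in(1/2,1)$. Hence, for some $K$,
\begin{equation}\label{eq:noise}
c_\lambda:=\sum_m\lambda_m^2<\infty,\qquad
|h|_W^2:=\sum_m\lambda_m^{-2}\langle h,e_m\rangle^2\le K\|h\|_{H^1}^2 .
\end{equation}
Filtrations satisfy the usual conditions. We write $d_{\rm TV}(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$. The constant $C$ may change from line to line.

\subsection{Definition of the Equation}

\begin{definition}\label{def:sol}
Let $X_0$ be $U$-valued and $\mathcal F_0$-measurable, with moments of all orders. Let $b$ be a progressive process with paths in $L^2(0,T;H)$. A \emph{solution with drift $b$} on $[0,T]$ is an adapted pair $(X,\eta)$ such that:
\begin{enumerate}
\item $X$ is continuous with values in $U$;
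\item $\eta$ is continuous in $H^{-2}$, $\eta_0=0$, and a.s.\ $t\mapsto\langle\eta_t,z\rangle$ is non-decreasing for every $z\in U\cap H^2$;
\item $X_t=X_0+\int_0^t(\Delta X_s+b_s)\,\ud s+W_t+\eta_t$ in $H^{-2}$;
\item $\int_0^TS_\delta X_s\cdot\ud\eta_s\to0$ in probability as $\delta\downarrow0$.
\end{enumerate}
\end{definition}

The integral in item 4 is elementary. The functions $\pm e_0$ belong to $U$. So do $m^2e_1\pm e_m$ for $m\geq1$, since $|\sin m\theta|\le m\sin\theta$ on $[0,\pi]$. Item 2 therefore gives
\begin{equation}\label{eq:modes}
\langle\eta_t,e_0\rangle=0,\qquad
|\langle\eta_t-\eta_s,e_m\rangle|\le m^2\langle\eta_t-\eta_s,e_1\rangle\quad(s\le t).
\end{equation}
Thus $S_\delta\eta$ has finite variation in $H$. For a continuous $H$-valued path $Z$, the integral $\int S_\delta Z\cdot\ud\eta$ is the Stieltjes integral $\int\langle Z,\ud S_\delta\eta\rangle$, which agrees with the mode-by-mode definition in \cite{DH24,DH25}. Riemann sums show that
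\begin{equation}\label{eq:sign}
t\mapsto\int_0^tS_\delta Z_s\cdot\ud\eta_s\quad\text{is non-decreasing if $Z$ takes values in $U$.}
\end{equation}
In \cite{DH24,DH25}, item 4 is required in $L^1$. Remark \ref{rem:L1} shows that this makes no difference. Our formulation is visibly unaffected by equivalent changes of measure.

\begin{theorem}[{\cite[Theorem 1]{DH25}}]\label{thm:free}
On any filtered space carrying $X_0$ and $W$, there is a pathwise unique solution with drift $0$. It is a measurable function of $(X_0,W)$.
\end{theorem}

The model case of \cite{DH25} is $\lambda_m=(m\vee1)^{-\lambda}$, while \cite{DH24} applies the result to all the colourings above. The appendix gives a proof that covers this extension.

\subsection{Energy Estimates}

An inequality between differentials means that the difference is a monotone process. The mollification below is the one used in \cite{DH25}.

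\begin{lemma}\label{lem:energy}
A solution $X$ with drift $b$ has paths in $L^2(0,T;H^1)$. For $z\in U\cap H^1$,
\begin{equation}\label{eq:one}
\ud\|X_t-z\|^2\le\bigl(2\langle X_t-z,b_t\rangle-2\langle\nabla(X_t-z),\nabla X_t\rangle+c_\lambda\bigr)\ud t+2\langle X_t-z,\ud W_t\rangle,
\end{equation}
with equality if $z=0$. If $Y$ is a solution with the same noise and with drift $b'$, then $D=X-Y$ satisfies
\begin{equation}\label{eq:two}
\ud\|D_t\|^2+2\|\nabla D_t\|^2\,\ud t\le2\langle D_t,b_t-b_t'\rangle\,\ud t .
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula for the $H$-valued semimartingale $S_\delta X$ reads
\begin{equation}\label{eq:moll}
\begin{split}
\|S_\delta X_t\|^2+2\int_0^t\|\nabla S_\delta X_s\|^2\ud s
={}&\|S_\delta X_0\|^2+t\sum_m\lambda_m^2\|S_\delta e_m\|^2\\
&+2\int_0^t\langle S_{2\delta}X_s,b_s\,\ud s+\ud W_s\rangle+2\int_0^tS_{2\delta}X_s\cdot\ud\eta_s .
\end{split}
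\end{equation}
Let $\delta\downarrow0$. The right side converges in probability, its last term tending to $0$, and the left side converges monotonically. This gives the $H^1$ regularity and the equality for $z=0$. To obtain \eqref{eq:one}, subtract twice the equation for $\langle X_t,S_\delta z\rangle$, in which $\langle\eta_t,S_\delta z\rangle$ is non-decreasing, and let $\delta\downarrow0$.

Let $\zeta$ be the reflection of $Y$. The noise cancels in $D$, and the reflections contribute to $\frac12\ud\|S_\delta D\|^2$ the quantity
\[
S_{2\delta}X\cdot\ud\eta+S_{2\delta}Y\cdot\ud\zeta-S_{2\delta}Y\cdot\ud\eta-S_{2\delta}X\cdot\ud\zeta .
\]
The first two terms vanish in the limit by item 4, and the last two are non-positive by \eqref{eq:sign}. This proves \eqref{eq:two}.
\end{proof}

\section{Weak Existence and Uniqueness for the Drifted Equation}\label{sec:exist}

\subsection{Assumptions}

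\begin{assumption}[Growth]\label{ass:growth}
The map $F:U\to H$ is Borel, and
\[
\|F(u)\|^2\le c_F(1+\|u\|^2)\quad(u\in U),\qquad
\|\nabla F(u)\|^2\le C_F(1+\|\nabla u\|^2)\quad(u\in U\cap H^1).
\]
\end{assumption}

Call a progressive process $b$ \emph{admissible for $X$} if there is a deterministic $C$ such that, a.s.\ for all $t\le T$,
\begin{equation}\label{eq:adm}
\|b_t\|\le C(1+\|X_t\|),\qquad
\int_0^t\|b_s\|_{H^1}^2\ud s\le C\Bigl(1+\int_0^t\|X_s\|_{H^1}^2\ud s\Bigr).
\end{equation}
Both $0$ and $F(X)$ are admissible. If the drift of a solution obeys the first bound, then \eqref{eq:one} with $z=0$, localisation and Gronwall's lemma give
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\E\|X_t\|^2+\E\int_0^T\|X_t\|_{H^1}^2\ud t\le C'\bigl(1+\E\|X_0\|^2\bigr),
\end{equation}
where $C'$ depends only on $C$, $T$ and $c_\lambda$.

\begin{remark}\label{rem:L1}
For such a drift, \eqref{eq:apriori} allows us to take expectations in \eqref{eq:moll} and in its limit. By dominated convergence, the non-negative integral in item 4 then tends to $0$ in $L^1$. Our solutions are therefore those of \cite{DH24}.
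\end{remark}

\subsection{Construction of the Semigroup}

For a progressive $g$ with paths in $L^2(0,T;H^1)$, set
\[
\cE_t(g)=\exp\Bigl(\sum_m\int_0^t\lambda_m^{-1}\langle g_s,e_m\rangle\,\ud\beta^m_s-\frac12\int_0^t|g_s|_W^2\,\ud s\Bigr).
\]
Suppose that $\E\,\cE_T(g)=1$. By Girsanov's theorem, under $\cE_T(g)\cdot\bP$ a solution with drift $b$ becomes a solution with drift $b+g$, driven by the noise $W-\int_0^\cdot g_s\,\ud s$. The next lemma uses a classical stopping argument.

\begin{lemma}\label{lem:girsanov}
If $X$ is a solution with drift $b$, and both $b$ and $b'$ are admissible for $X$, then $\E\,\cE_T(b'-b)=1$.
\end{lemma}

\begin{proof}
Let $\tau_n=T\wedge\inf\{t:\int_0^t\|X_s\|_{H^1}^2\ud s\ge n\}$. By \eqref{eq:noise}, \eqref{eq:adm} and Novikov's criterion, $\bP_n=\cE_{\tau_n}(b'-b)\cdot\bP$ is a probability. Under $\bP_n$, the drift of $X$ is $b'$ before $\tau_n$ and $b$ afterwards, so \eqref{eq:apriori} holds uniformly in $n$. Hence $1\ge\E\,\cE_T(b'-b)\ge\bP_n(\tau_n=T)\ge1-C/n$.
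\end{proof}

\begin{theorem}\label{thm:wp}
Under Assumption \ref{ass:growth}, for each $T$ and each initial law with moments of all orders, the equation with drift $F(X)$ has a weak solution, unique in law. Its transition kernels $\cP_t(u,\cdot)$ define a Markov semigroup $(P_t)_{t\ge0}$ on $U$.
\end{theorem}

\begin{proof}
Take the undrifted solution $X^0$ and weight it by $\cE_T(F(X^0))$. By Lemma \ref{lem:girsanov}, this produces a weak solution. Conversely, any weak solution $X$ is undrifted under $\widetilde\bP=\cE_T(-F(X))\cdot\bP$, and $\ud\bP/\ud\widetilde\bP$ is $\cE_T(F(X))$ computed with the new noise. Theorem \ref{thm:free} then determines the law of $(X,\eta)$ under $\bP$. In particular,
\[
P_t\varphi(u)=\E\bigl[\cE_t(F(X^{0,u}))\,\varphi(X^{0,u}_t)\bigr],
\]
where $X^{0,u}$ is the undrifted solution started from $u$. By \eqref{eq:two}, $X^{0,u}$ is $1$-Lipschitz in $u$, so this expression is measurable in $u$. By pathwise uniqueness $X^{0,u}$ is a Markov flow, and the weight is a multiplicative functional of it. This gives the semigroup property.
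\end{proof}

\section{Exponential Convergence to Equilibrium}\label{sec:conv}

Let $c_P=1/(2\pi)$ be the Poincar\'e constant of $\mathbb S$, so that $\|u-\bar u\|\le c_P\|\nabla u\|$.

\begin{assumption}[Confinement]\label{ass:conf}
There are constants $C_L$, $c_1<c_P^{-2}$ and $c_2>0$ such that
\[
\langle F(u),u\rangle\le C_L+c_1\|u-\bar u\|^2-c_2\bar u^2,\qquad u\in U .
\]
\end{assumption}

\subsection{Main Statement}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:growth} and \ref{ass:conf}, $(P_t)_{t\ge0}$ has a unique invariant probability measure $\mu_{\rm inv}$, and there are $C,\gamma>0$ such that
\[
d_{\rm TV}\bigl(\cP_t(u,\cdot),\mu_{\rm inv}\bigr)\le Ce^{-\gamma t}\bigl(1+\|u\|^2\bigr),\qquad u\in U,\ t\ge0 .
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.5]{DH24} without the hypothesis that $\|F(u)-F(v)\|$ is bounded whenever $\|u-v\|$ is bounded. The drift $F(u)=-(2+\sin\|u\|)u$ satisfies our assumptions but not that one, as the constant functions $2k\pi\pm\pi/2$ show.
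\end{remark}

The Lyapunov estimate is obtained as in \cite{DH24}.

\begin{lemma}\label{lem:lyap}
With $\cV(u)=\|u\|^2$, there are $c,C>0$ such that $P_t\cV\le e^{-ct}\cV+C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $c=2\min(c_P^{-2}-c_1,c_2)$. By \eqref{eq:one} with $z=0$, \eqref{eq:apriori} and Poincar\'e's inequality,
\[
\tfrac{\ud}{\ud t}\E\|X_t\|^2=2\,\E\bigl[\langle F(X_t),X_t\rangle-\|\nabla X_t\|^2\bigr]+c_\lambda\le-c\,\E\|X_t\|^2+2C_L+c_\lambda .\qedhere
\]
\end{proof}

\subsection{Coupling Through a Common Endpoint}

\begin{proposition}\label{prop:overlap}
Under Assumption \ref{ass:growth} alone, there is a constant $C$ such that
\[
d_{\rm TV}\bigl(\cP_1(u,\cdot),\cP_1(v,\cdot)\bigr)\le1-\exp\bigl(-C(1+\|u\|^2+\|v\|^2)\bigr),\qquad u,v\in U .
\]
\end{proposition}

Throughout this subsection, $W$ is fixed and $X$ is the undrifted solution on $[0,1]$ started from $0$.

\begin{lemma}\label{lem:steer}
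For every $u\in U$, there is a solution $Y$ on $[0,1]$, started from $u$ and driven by $W$, whose drift $h$ satisfies, a.s.\ for all $t<1$,
\begin{equation}\label{eq:key}
X_t-Y_t=(1-t)h_t,\qquad
\|h_t\|^2+2\int_0^t\|\nabla h_s\|^2\ud s\le\|u\|^2 .
\end{equation}
In particular, $Y_1=X_1$.
\end{lemma}

\begin{proof}
\textit{First Step: construction.}
For $T\le1$, let $\mathcal B_T$ be the Banach space of progressive processes $h$ for which $\int_0^T\|h_t\|_{H^1}^2\ud t$ is a bounded random variable. For $h\in\mathcal B_T$, Novikov's criterion shows that $W+\int_0^\cdot h_s\,\ud s$ is a noise under $\cE_T(-h)\cdot\bP$. Theorem \ref{thm:free}, applied to this noise, gives the solution $Y^h$ with drift $h$ started from $u$.

Fix $T<1$. We seek a fixed point of $\Gamma(h)_t=(X_t-Y^h_t)/(1-t)$. By \eqref{eq:two}, $\Gamma(0)\in\mathcal B_T$. For $h,k\in\mathcal B_T$, apply \eqref{eq:two} to $D=Y^h-Y^k$ with the weight $e^{-\theta t}$, where $\theta=2+(1-T)^{-2}$. Since $2\langle D,h-k\rangle\le(1-T)^{-2}\|D\|^2+(1-T)^2\|h-k\|^2$, we get
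\[
2\int_0^Te^{-\theta t}\|D_t\|_{H^1}^2\ud t\le(1-T)^2\int_0^Te^{-\theta t}\|h_t-k_t\|^2\ud t\qquad\text{a.s.}
\]
So $\Gamma$ maps $\mathcal B_T$ into itself and is a contraction for the equivalent weighted norm. By uniqueness, the fixed points for different $T<1$ agree. They define $h$ and $Y$ on $[0,1)$, with $X_t-Y_t=(1-t)h_t$.

\smallskip
\textit{Second Step: estimate.}
For $D=X-Y$, inequality \eqref{eq:two} reads
\[
\ud\|D_t\|^2+\frac{2}{1-t}\|D_t\|^2\ud t+2\|\nabla D_t\|^2\ud t\le0 .
\]
After division by $(1-t)^2$, this is exactly $\ud\|h_t\|^2+2\|\nabla h_t\|^2\ud t\le0$. As $h_0=-u$, we obtain \eqref{eq:key}. Consequently $h\in\mathcal B_1$, and $Y^h$ extends $Y$ to a solution on $[0,1]$. Finally, $\|X_t-Y_t\|\le(1-t)\|u\|$ gives $Y_1=X_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
Take $Y$ and $h$ from Lemma \ref{lem:steer}. Both $h$ and $F(Y)$ are admissible for $Y$. Put $g=F(Y)-h$ and $L^u=\log\cE_1(g)$. By Lemma \ref{lem:girsanov}, under $e^{L^u}\cdot\bP$ the process $Y$ is a solution with drift $F(Y)$ started from $u$. Since $Y_1=X_1$,
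\begin{equation}\label{eq:rep}
\cP_1(u,B)=\E\bigl[e^{L^u}\mathbf 1_B(X_1)\bigr]\qquad\text{for every Borel set }B\subset U .
\end{equation}
We have $\|Y_t\|_{H^1}\le\|X_t\|_{H^1}+\|h_t\|_{H^1}$. So \eqref{eq:noise}, Assumption \ref{ass:growth}, \eqref{eq:apriori} for $X$, and \eqref{eq:key} give
\[
A:=\E\int_0^1|g_t|_W^2\,\ud t\le C\,\E\int_0^1\bigl(1+\|X_t\|_{H^1}^2+\|h_t\|_{H^1}^2\bigr)\ud t\le C(1+\|u\|^2).
\]
By It\^o's isometry, $\E|L^u|\le\sqrt A+A/2\le C(1+\|u\|^2)$.

Formula \eqref{eq:rep} holds for $v$ with the same $X_1$. Jensen's inequality therefore gives
\[
\cP_1(u,B^c)+\cP_1(v,B)\ge\E\,e^{-|L^u|-|L^v|}\ge\exp\bigl(-\E|L^u|-\E|L^v|\bigr).
\]
The left side equals $1-[\cP_1(u,B)-\cP_1(v,B)]$, and $B$ is arbitrary.
\end{proof}

\subsection{Harris' Theorem}

We use the following case of \cite[Theorem 1.5]{HMS}.

\begin{theorem}[Harris]\label{thm:harris}
Let $(P_t)_{t\ge0}$ be a Markov semigroup on a Polish space, with kernels $\cP_t$. Let $\cV\ge0$ be a finite measurable function with $P_t\cV\le e^{-ct}\cV+C$ for some $c,C>0$ and all $t\ge0$. Suppose that, for every $R>0$,
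\[
\sup\bigl\{d_{\rm TV}(\cP_1(u,\cdot),\cP_1(v,\cdot)):\cV(u),\cV(v)\le R\bigr\}<1 .
\]
Then there is a unique invariant probability measure $\mu_{\rm inv}$, and there are $C',\gamma>0$ such that $d_{\rm TV}(\cP_t(u,\cdot),\mu_{\rm inv})\le C'e^{-\gamma t}(1+\cV(u))$ for all $u$ and $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two hypotheses of Theorem \ref{thm:harris} are Lemma \ref{lem:lyap} and Proposition \ref{prop:overlap}.
\end{proof}

\section{Stochastic Gradient Descent}\label{sec:SGD}

\subsection{Vanishing Viscosity}

The small noise regime of \cite[Theorem 4.3]{DH24} is
\begin{equation}\label{eq:sgd}
\ud X_t=-G(X_t)\,\ud t+\varepsilon^4\Delta X_t\,\ud t+\varepsilon\,\ud W^\varepsilon_t+\ud\eta_t,\qquad X_0=z\in U\cap H^1 .
\end{equation}
There $G$ is the derivative of a potential on $U$, but we shall not use this. For parameters $\vartheta_1,\vartheta_2>0$ and $\psi>1$, the coefficients of $W^\varepsilon$ are given by
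\[
(\lambda_m^\varepsilon)^2=
\begin{cases}
\vartheta_1,& m\le\varepsilon^{-2},\\
\vartheta_2,& \varepsilon^{-2}<m\le\psi\varepsilon^{-2},\\
m^{-2\lambda},& m>\psi\varepsilon^{-2}.
\end{cases}
\]
A linear time change turns \eqref{eq:sgd} into an equation of the previous form. Thus Theorem \ref{thm:wp} applies, and \eqref{eq:one} holds with a factor $\varepsilon^4$ on the gradient term. Put $\vartheta=\max(\vartheta_1,\vartheta_2)$ and $\tau=\inf\{t:\|X_t-z\|\ge a\}$.

\begin{theorem}\label{thm:meta}
Let $G$ satisfy Assumption \ref{ass:growth} and $G(z)=0$. Suppose that, on $\{u\in U:\|u-z\|<a\}$, the map $G$ is $L$-Lipschitz and $\langle G(u),u-z\rangle\ge\kappa\|u-z\|^2$, where $\kappa>0$. Let $a\ge1/a_0$ and $\vartheta_1+\psi\vartheta_2<\kappa/(2a_0^2)$. Then
\[
\exp\Bigl(\frac{\kappa a^2}{5\vartheta\varepsilon^2}\Bigr)\le\E\,\tau\le\exp\Bigl(\frac{(2+L)^2a^2}{\vartheta_1\varepsilon^2}\Bigr)
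\]
for all $\varepsilon$ below a threshold that depends only on $\vartheta_1,\vartheta_2,\psi,\kappa,a_0,\lambda$ and $\|\nabla z\|$.
\end{theorem}

\begin{remark}
The upper exponent in \cite[Theorem 4.3]{DH24} is $Ca^2(a^2+\|z-\bar z\|^2)/\varepsilon^2$, for $a\in[1/a_0,a_0]$ and suitably tuned parameters. Ours implies it, since $a_0^2a^2\ge1$. Choosing also $\vartheta_1\le1/(2+L)$ bounds our constant by $\vartheta_1^{-3}$. In \cite{DH24}, the form $Ca^2/\varepsilon^2$ is reached only for constant $z$.
\end{remark}

\subsection{Proof of the Upper Bound}

By \eqref{eq:modes}, neither the reflection nor the Laplacian acts on the mean:
\[
\ud\bar X_t=-\langle G(X_t),e_0\rangle\,\ud t+\varepsilon\sqrt{\vartheta_1}\,\ud\beta^0_t .
\]
Before $\tau$, we have $|\bar X_t-\bar z|\le a$, and the drift is at most $La$ in absolute value. On $\{\tau>n\}$, each of the $n$ independent increments $\beta^0_{j+1}-\beta^0_j$, $0\le j<n$, is therefore at most $x=(2+L)a/(\varepsilon\sqrt{\vartheta_1})$ in absolute value. With $p=\bP(|\beta^0_1|>x)$, it follows that $\E\,\tau\le\sum_{n\ge0}(1-p)^n=1/p$. For small $\varepsilon$, $x$ is large and $p\ge e^{-x^2}$. \qed

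\subsection{Proof of the Lower Bound}

We use the same exponential functional as \cite{DH24}. For small $\varepsilon$, all the $(\lambda^\varepsilon_m)^2$ are at most $\vartheta$. Moreover
\[
\varepsilon^2\sum_m(\lambda_m^\varepsilon)^2+\tfrac12\varepsilon^4\|\nabla z\|^2\le\tfrac12\kappa a^2 ,
\]
because the left side tends to $\vartheta_1+(\psi-1)\vartheta_2$. Let $R_t=\|X_t-z\|^2$. Since $-2\langle\nabla(X-z),\nabla X\rangle\le\frac12\|\nabla z\|^2$, inequality \eqref{eq:one} gives, before $\tau$,
\[
\ud R_t\le\kappa\bigl(\tfrac12a^2-2R_t\bigr)\ud t+\ud M_t,\qquad
\ud\langle M\rangle_t\le4\vartheta\varepsilon^2R_t\,\ud t ,
\]
where $M$ is a martingale. Take $\rho=\kappa/(2\vartheta\varepsilon^2)$. By It\^o's formula and the inequality $ye^{-y}\le1$, the drift of $e^{\rho R_t}$ is at most
\[
\kappa\rho\bigl(\tfrac12a^2-R_t\bigr)e^{\rho R_t}\le\kappa e^{\rho a^2/2}.
\]
As $\tau<\infty$ a.s.\ and $R_\tau=a^2$, optional stopping yields $e^{\rho a^2}-1\le\kappa e^{\rho a^2/2}\,\E\,\tau$. That is,
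\[
\E\,\tau\ge\frac2\kappa\sinh\Bigl(\frac{\kappa a^2}{4\vartheta\varepsilon^2}\Bigr),
\]
which gives the claim for small $\varepsilon$. \qed

\appendix
\section{The Undrifted Equation for a General Colouring}

We prove Theorem \ref{thm:free} for any square-summable $(\lambda_m)$, by the classical method of penalisation. Uniqueness is \eqref{eq:two}. For existence, call the initial datum $\xi$, work in the augmented filtration of $(\xi,W)$, and fix an arbitrary $T$.

Let $\Pi$ be the projection of $H$ onto the cone $U$. Then $\langle\Pi x-x,z\rangle\ge0$ for $z\in U$, and $\langle\Pi x-x,x\rangle=-\|\Pi x-x\|^2$. Let $X^n$ solve the unconstrained stochastic heat equation from $\xi$ with the Lipschitz drift $n(\Pi X^n-X^n)$, and let $\eta^n$ be the time integral of this drift. It\^o's formula gives
\[
\E\|X^n_t\|^2+2\,\E\int_0^t\bigl(\|\nabla X^n_s\|^2+n\|\Pi X^n_s-X^n_s\|^2\bigr)\ud s=\E\|\xi\|^2+c_\lambda t .
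\]
By weak compactness and Mazur's lemma, convex combinations of tails of $(X^n)$ converge to a progressive process $X$, both in $L^2(\Omega\times[0,T];H^1)$ and almost everywhere. By convexity and Fatou's lemma, $X\in U$ almost everywhere and
\begin{equation}\label{eq:lsc}
\E\|X_t\|^2+2\,\E\int_0^t\|\nabla X_s\|^2\ud s\le\E\|\xi\|^2+c_\lambda t\qquad\text{for a.e. }t .
\end{equation}

Define $\eta$ by item 3 of Definition \ref{def:sol}. Along a subsequence, it is the almost everywhere limit of the same combinations of the $\eta^n$. Hence a.s., outside a null set of times, $\langle\eta_t,z\rangle$ is non-negative and non-decreasing for all $z\in U\cap H^2$. As in \eqref{eq:modes}, $\eta$ then has finite variation in $H^{-3}$. Replace $\eta$ by its right-continuous version, which is adapted, and modify $X$ accordingly, with $\eta_{0-}=0$ and $X_{0-}=\xi$.

Now $S_\delta X$ is a c\`adl\`ag $U$-valued semimartingale. Formula \eqref{eq:moll} holds with $b=0$, with initial value $\xi$, and with its last term replaced by
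\[
J^\delta_t=2\int_{[0,t]}S_{2\delta}X_{s-}\cdot\ud\eta_s+\sum_{s\le t}\|S_\delta(\eta_s-\eta_{s-})\|^2 .
\]
Both parts are non-negative and non-decreasing in $t$. Taking expectations in \eqref{eq:moll} and comparing with \eqref{eq:lsc}, we find $\E J^\delta_t\to0$ for a.e.\ $t$, hence for all $t<T$. The sum over jumps increases as $\delta\downarrow0$, so there are no jumps, and item 4 holds before time $T$.

It follows from \eqref{eq:moll} that $\|S_\delta X_t\|^2$ converges in probability, locally uniformly in $t<T$. For $\delta'<\delta$ we have $\|S_{\delta'}x-S_\delta x\|^2\le\|S_{\delta'}x\|^2-\|S_\delta x\|^2$, so $S_\delta X$ converges in $H$ in the same sense. Thus $X$ is continuous in $U$ and $\eta$ is continuous in $H^{-2}$. As $T$ is arbitrary, the proof is complete. \qed

\begin{thebibliography}{99}\footnotesize

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130 (2006), 223--233.

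\bibitem{BLZ} Z. Brze\'zniak, Q. Li and T. Zhang. Exponential ergodicity of stochastic evolution equations with reflection. arXiv:2511.14066 (2025).

\bibitem{DH24} F. Delarue and W.\,R.\,P. Hammersley. Rearranged stochastic heat equation: ergodicity and related gradient descent on $\cP(\mathbb R)$. arXiv:2403.16140 (March 2024).

\bibitem{DH25} F. Delarue and W.\,R.\,P. Hammersley. Rearranged stochastic heat equation. \emph{Probab. Theory Related Fields} 191 (2025), 41--102.

\bibitem{DLP} F. Delarue and R. Likibi Pellat. Rearranged stochastic heat equations with an entropy gradient structure. arXiv:2607.13849 (2026).

\bibitem{GM} B. Goldys and B. Maslowski. Lower estimates of transition densities and bounds on exponential ergodicity for stochastic PDE's. \emph{Ann. Probab.} 34 (2006), 1451--1496.

\bibitem{HMS} M. Hairer, J.\,C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149 (2011), 223--259; arXiv:0902.4495.

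\bibitem{LWZ} Q. Li, F.-Y. Wang and T. Zhang. Asymptotic log-Harnack inequality for degenerate SPDEs with reflection. arXiv:2603.02774 (2026).

\bibitem{Ou} S.-X. Ouyang. Harnack inequalities and applications for multivalued stochastic evolution equations. arXiv:0908.3630 (2009).

\bibitem{W07} F.-Y. Wang. Harnack inequality and applications for stochastic generalized porous media equations. \emph{Ann. Probab.} 35 (2007), 1333--1350.

\bibitem{W11} F.-Y. Wang. Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds. \emph{Ann. Probab.} 39 (2011), 1449--1467.

\bibitem{Zh} T. Zhang. White noise driven SPDEs with reflection: strong Feller properties and Harnack inequalities. \emph{Potential Anal.} 33 (2010), 137--151.

\end{thebibliography}
\end{document}
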